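\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Cc}{\mathcal{C}}

\title{A Short Proof of the Tight Lower Bound for List Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
List edge coloring of an $n$-vertex simple graph can be decided in time $2^{O(n^2)}$.
Kowalik and Soca\l a proved that time $2^{o(n^2)}$ is impossible under the Exponential Time Hypothesis (ETH).
Their reduction carries the value of each variable along an alternating path through 63 layers of vertices.

We give a proof of about one page in which no value has to be carried anywhere.
A variable is a single edge, a clause is a star with at most three edges, and the graph has four layers.
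The resulting lower bound holds already for bipartite graphs with lists of size at most three.
\end{abstract}

\section{Introduction}\label{sect:intro}

Let $G$ be a graph in which each edge $e$ has a set $L(e)$ of colors, called its \emph{list}.
A \emph{list edge coloring} of $(G,L)$ picks a color $c(e)\in L(e)$ for each edge $e$ so that edges with a common endpoint receive different colors.
The problem \textsc{List Edge Coloring} asks whether one exists.
When all lists are equal we get \textsc{Edge Coloring}, which Holyer~\cite{holyer} proved NP-complete.
For NP-hardness of the list version in restricted classes of bipartite graphs, see Marx~\cite{marx}.

For a graph with $n$ vertices and $m$ edges, both problems can be solved in time $2^m$ times a polynomial in the input size, by the method of Bj\"orklund, Husfeldt and Koivisto~\cite{bhk}.
Akmal and Koana~\cite{ak} lowered the exponential factor to $2^{m-3n/5}$ with a randomized algorithm.
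On dense simple graphs both bounds are $2^{\Theta(n^2)}$.
To our knowledge it is still open whether \textsc{Edge Coloring} can be solved in time $2^{o(n^2)}$.
Kulikov and Mihajlin~\cite{km} recently showed a barrier to excluding this under the Strong Exponential Time Hypothesis.

For the list version the question was settled by Kowalik and Soca\l a~\cite{ks}, and we know of no other proof of their result.
They first showed that the problem is NP-hard in multigraphs with 21 vertices.
In our approach this becomes a short warm-up with four vertices.

\begin{theorem}\label{th:multi}
\textsc{List Edge Coloring} is NP-hard in multigraphs with four vertices.
In particular, unless $\mathrm{P}=\mathrm{NP}$, it has no algorithm with running time $f(n)\cdot m^{O(1)}$ in multigraphs, for any function $f$.
\end{theorem}

Our main contribution is a short proof of their lower bound for simple graphs.
The first sentence below is the main theorem of~\cite{ks}, and the second comes out of our proof with no additional construction.

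\begin{theorem}\label{th:simple}
Assuming ETH, no algorithm solves \textsc{List Edge Coloring} in $n$-vertex simple graphs in time $2^{o(n^2)}$.
This remains true for bipartite graphs with lists of size at most three.
\end{theorem}

The proof in~\cite{ks} divides the clauses into ten classes and tests the classes one after another.
The value of every variable must therefore pass through ten seven-layer gadgets.
Building these gadgets requires five invariants, and a case analysis shows that the two colors of a variable always form an alternating path of the right parity.

We observe that the standard occurrence-reducing substitution of Tovey~\cite{tovey} leaves only \emph{two} classes of clauses, with no literal repeated inside a class.
Since an edge has two endpoints, both classes can read a variable directly from one edge, each at its own end.
This removes the paths, together with the gadgets, invariants and case analysis that support them.
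Parallel edges are avoided by merging their lists and by one greedy choice per clause.

Several ingredients are taken from~\cite{ks}: literals serve as colors, variables are edges of a complete bipartite graph with lists $\{x,\neg x\}$, a clause is tested by an edge with the clause as its list or by a star with too few auxiliary colors, and endpoints are chosen greedily.
We use none of the lemmas of that paper.
The only external result in the proof of Theorem~\ref{th:simple} is the usual sparse form of ETH.

\section{Preliminaries}\label{sect:pre}

We treat a clause as a nonempty set of literals.
Clauses at different positions of a formula count as different, even if they are equal as sets.
In a 3-CNF formula every clause has at most three literals.
Colors may be arbitrary objects, since they can be numbered afterwards.

\paragraph*{Exponential Time Hypothesis.}
ETH~\cite{ip} asserts that, for some $\delta>0$, satisfiability of 3-CNF formulas with $n$ variables cannot be decided in time $O(2^{\delta n})$.
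The Sparsification Lemma of Impagliazzo, Paturi and Zane has the following standard consequence.

\begin{theorem}[\cite{ipz}; see also {\cite[Theorem 14.4]{book}}]\label{th:eth}
Assuming ETH, satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$.
\end{theorem}

A \emph{split formula} is a 3-CNF formula together with a partition of its clauses into two parts $\Cc_0$ and $\Cc_1$, such that each literal belongs to at most one clause of each part.
Tovey's substitution~\cite{tovey} produces such formulas, and we include the argument.

\begin{lemma}\label{lem:split}
A 3-CNF formula with $m$ clauses can be turned in polynomial time into an equisatisfiable split formula with at most $3m$ variables.
\end{lemma}

\begin{proof}
If a variable $x$ occurs $k$ times, replace its occurrences by new variables $x_1,\ldots,x_k$, keeping the signs.
The rewritten clauses form $\Cc_0$.
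For each such $x$, put into $\Cc_1$ the clauses $\{\neg x_i,x_{i+1}\}$ for $i=1,\ldots,k$, where $x_{k+1}=x_1$.
No literal is repeated within a part.
The clauses of $\Cc_1$ hold exactly when, for every $x$, all copies of $x$ have the same value, so satisfiability is preserved.
\end{proof}

\section{Hardness of List Edge Coloring in Multigraphs}\label{sect:multi}

This section shows the idea in its plainest form.
The proof of Theorem~\ref{th:simple} does not depend on it.

\begin{lemma}\label{lem:multi}
Given a split formula $\varphi$, one can build in polynomial time a four-vertex multigraph with lists that has a list edge coloring if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
The vertices are $h_0,a_0,a_1,h_1$.
For each variable $x$, add an edge $a_0a_1$ with list $\{x,\neg x\}$.
For $r\in\{0,1\}$ and each clause $C\in\Cc_r$, add an edge $h_ra_r$ with list $C$.

Given a list edge coloring, declare false the literals that appear on the edges $a_0a_1$.
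The edge of a clause shares an endpoint with all these edges, so its color is a true literal of that clause.
Conversely, given a satisfying assignment, color the edge of each variable with its false literal, and the edge of each clause with one of its true literals.
A color can repeat only on one edge $h_0a_0$ and one edge $a_1h_1$, and these have no common endpoint.
\end{proof}

Lemmas~\ref{lem:split} and~\ref{lem:multi} reduce \textsc{3-SAT} to the four-vertex problem, which proves Theorem~\ref{th:multi}.

\section{Hardness of List Edge Coloring in Simple Graphs}\label{sect:simple}

We now prove the following lemma, from which Theorem~\ref{th:simple} follows.

\begin{lemma}\label{lem:simple}
Given a split formula $\varphi$ with $n$ variables, one can build in polynomial time a simple bipartite graph $G$ with $14\lceil\sqrt n\,\rceil$ vertices and lists $L$ of size at most three, such that $(G,L)$ has a list edge coloring if and only if $\varphi$ is satisfiable.
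\end{lemma}

\subsection{Intuition}

We expand each of the four vertices of Section~\ref{sect:multi} into a layer of $O(\sqrt n)$ vertices.
There is then room to give the variables distinct pairs of endpoints.
The edges of the variables of a clause may now end at up to three different vertices on that clause's side.
So the clause becomes a star reaching all of these vertices, with enough auxiliary colors for all but one of its edges.

\subsection{Construction}

Let $s=\lceil\sqrt n\,\rceil$.
The vertex set of $G$ consists of four layers $H_0,A_0,A_1,H_1$, where $|A_0|=|A_1|=s$ and $|H_0|=|H_1|=6s$.

\paragraph*{Variables.}
Give each variable $x$ its own edge $e_x$ between $A_0$ and $A_1$, with list $\{x,\neg x\}$.
Any $n$ of the $s^2$ possible edges will do.
For a literal $\ell\in\{x,\neg x\}$, write $e_\ell=e_x$ and let $a_r(\ell)$ be the endpoint of $e_\ell$ in $A_r$.

\paragraph*{Clauses.}
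For $r\in\{0,1\}$, process the clauses $C\in\Cc_r$ one at a time.
Let
\[
P_C=\{a_r(\ell)\mid \ell\in C\},
\]
so that $1\le|P_C|\le3$, and let $D_C$ be a set of $|P_C|-1$ new \emph{auxiliary} colors.
Choose a vertex $h_C\in H_r$ that has no neighbor in $P_C$ so far.
For each $v\in P_C$, add the edge $h_Cv$ with list
\[
L(h_Cv)=\{\ell\in C\mid a_r(\ell)=v\}\cup D_C .
\]
These edges form the \emph{star of $C$}; see Fig.~\ref{fig:star}.
Different stars may have the same center.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vtx/.style={draw,circle,minimum size=6mm,inner sep=1pt}]
\node at (0,2.1) {$H_0$};
\node at (4,2.1) {$A_0$};
\node at (8,2.1) {$A_1$};
\node[vtx] (h) at (0,0) {$h_C$};
\node[vtx] (u) at (4,0.8) {$u$};
\node[vtx] (v) at (4,-0.8) {$v$};
\node[vtx] (p) at (8,1.4) {};
\node[vtx] (q) at (8,0.3) {};
\node[vtx] (t) at (8,-0.8) {};
\draw[thick] (h) -- node[above,sloped] {$x,\neg y,d$} (u);
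\draw[thick] (h) -- node[below,sloped] {$z,d$} (v);
\draw[thick] (u) -- node[above,sloped] {$x,\neg x$} (p);
\draw[thick] (u) -- node[below,sloped] {$y,\neg y$} (q);
\draw[thick] (v) -- node[below] {$z,\neg z$} (t);
\end{tikzpicture}
\caption{The star of $C=\{x,\neg y,z\}\in\Cc_0$ when $e_x$ and $e_y$ meet in $A_0$.
Here $P_C=\{u,v\}$ and $D_C=\{d\}$.}
\label{fig:star}
\end{figure}

\begin{claim}\label{cl:center}
A suitable vertex $h_C$ always exists.
\end{claim}

\begin{proof}
A vertex $v\in A_r$ is an endpoint of at most $s$ variable edges, so $v=a_r(\ell)$ for at most $2s$ literals $\ell$.
Each literal is in at most one clause of $\Cc_r$, so $v$ belongs to at most $2s$ stars.
Just before $C$ is processed, each vertex of $P_C$ therefore has fewer than $2s$ neighbors in $H_r$.
As $|P_C|\le 3$, fewer than $6s=|H_r|$ vertices are ruled out.
\end{proof}

The construction takes polynomial time, and $G$ has $14s$ vertices.
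It is simple by the choice of the centers $h_C$, and bipartite because edges join only consecutive layers.
The list $L(h_Cv)$ has $|P_C|-1$ auxiliary colors and omits at least one literal of $C$ for each of the other $|P_C|-1$ vertices of $P_C$.
Hence its size is at most $|C|\le3$.

\subsection{Equivalence}

Suppose that $c$ is a list edge coloring of $(G,L)$.
Set each variable $x$ so that the literal $c(e_x)$ is false.
Consider a clause $C\in\Cc_r$.
The $|P_C|$ edges of its star have distinct colors, and $|D_C|<|P_C|$, so one of them is colored with a literal $\ell\in C$.
By the definition of the lists, this edge is $h_Ca_r(\ell)$.
It shares the endpoint $a_r(\ell)$ with $e_\ell$, so $c(e_\ell)\ne\ell$.
Thus $\ell$ is true and $C$ is satisfied.

Conversely, suppose that $\varphi$ has a satisfying assignment.
Color each edge $e_x$ with the false literal of $x$.
For each clause $C\in\Cc_r$, choose a true literal $\ell\in C$ and color $h_Ca_r(\ell)$ with $\ell$.
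Give the other $|P_C|-1$ edges of the star distinct colors from $D_C$.
Every edge now has a color from its list.
Each false literal and each auxiliary color is used only once.
A true literal belongs to at most one clause of each part, so it is used on at most one edge between $H_0$ and $A_0$ and on at most one edge between $A_1$ and $H_1$.
Two such edges have no common endpoint.
We have obtained a list edge coloring, and Lemma~\ref{lem:simple} is proved.\qed

\subsection{Proof of Theorem~\ref{th:simple}}

Lemmas~\ref{lem:split} and~\ref{lem:simple} turn a 3-CNF formula with $m$ clauses, in polynomial time, into an equivalent instance on a simple bipartite graph with $N\le14\lceil\sqrt{3m}\,\rceil$ vertices and lists of size at most three.
Since $N^2=O(m)$, solving this instance in time $2^{o(N^2)}$ would decide the formula in time $2^{o(m)}$.
By Theorem~\ref{th:eth}, ETH would fail.\qed

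\section{Conclusions and further research}

The lower bound of Kowalik and Soca\l a needs only one edge per variable and one small star per clause.
The constants in our two theorems cannot be lowered unless $\mathrm{P}=\mathrm{NP}$.
In a loopless multigraph with three vertices any two edges share an endpoint, so the problem is a bipartite matching problem between edges and colors.
With lists of size at most two, it reduces to \textsc{2-SAT}.

Our argument does not give a lower bound for \textsc{Edge Coloring}.
It uses $\Theta(N^2)$ colors on $N$ vertices, each allowed on at most three edges, whereas a nontrivial instance of \textsc{Edge Coloring} has fewer than $N$ colors, all allowed everywhere.
Whether that problem can be solved in time $2^{o(N^2)}$ remains the main question.

\end{document}
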